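\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SC}{\mathcal{SC}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\mt}{\emptyset}
\newcommand{\ma}{\overline}
\newcommand{\mi}{\underline}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\expr}{\leftrightharpoons}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A short proof of the singular Coxeter presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias and Ko presented the category of parabolic double cosets of a Coxeter group by generators and relations. They deduced the presentation from a Matsumoto theorem for double cosets. We give a short direct proof, for every Coxeter system, by retracting each object of the category off the empty set. The proof also determines which of their switchback relations can be omitted. Separately, we derive their Matsumoto theorem and their reduction theorem from one formula for descent sets in a one-sided coset.
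\end{abstract}

\maketitle

\section{Introduction}

The double cosets for the finite parabolic subgroups of a Coxeter group are the morphisms of a category, the \emph{singular Coxeter monoid}. The main theorem of Elias and Ko \cite{EK} is a presentation of this category. Their proof develops Williamson's reduced expressions for double cosets \cite{Will} at length, proves a Matsumoto theorem for them, and then shows how to reduce an arbitrary expression. In this paper we show that the presentation follows in a few lines from the ordinary presentation of the Coxeter monoid, and that checking the relations is just as quick. We then give short proofs of the two finer theorems as well. No result of \cite{EK} is assumed.

\begin{notation}
Throughout, $(W,S)$ is an arbitrary Coxeter system, with identity $e$ and length function $\ell$. A subset $I\subset S$ is \emph{finitary} if it generates a finite subgroup $W_I$, whose longest element is then called $w_I$. The descent sets of $x \in W$ are $\LD(x)$ and $\RD(x)$. Dots in a product, as in $x.y.z$, assert that the lengths of the factors add. We abbreviate $I\sqcup\{s\}$ to $Is$ and $I\setminus\{s\}$ to $I\setminus s$.
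\end{notation}

\subsection{Double cosets and their expressions}

The \emph{Coxeter monoid} $(W,*)$ is generated by $S$, subject to the braid relations of $W$ and to $s*s=s$. Its underlying set is $W$ (see \S\ref{ss:facts}). For finitary $I$ and $J$, a \emph{$(J,I)$-coset} is an element $p\in W_J\backslash W/W_I$, together with the pair $(J,I)$. Its longest element is written $\ma p$.

\begin{defn}
The category $\SC$ has the finitary subsets as objects, and the $(J,I)$-cosets as morphisms $I\to J$. The composite $p*q$ of a $(K,J)$-coset $p$ and a $(J,I)$-coset $q$ is the $(K,I)$-coset containing $\ma p*\ma q$.
\end{defn}

\begin{defn}\label{def:expr}
An \emph{expression} is a sequence $E=[I_0,\ldots,I_d]$ of finitary subsets, $d\geq 0$, in which each \emph{step} $[I_{i-1},I_i]$ either adds one element (goes \emph{up}) or removes one (goes \emph{down}). A step stands for the $(I_{i-1},I_i)$-coset of $e$, and $E$ \emph{expresses} the composite of its steps, an $(I_0,I_d)$-coset. We call $E$ \emph{reduced} if the lengths add in the product
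\begin{equation}\label{eq:reduced}
w_{I_0}\,z_1\,z_2\cdots z_d, \qquad\text{where } z_i=w_{I_{i-1}\cap I_i}\,w_{I_i}.
\end{equation}
\end{defn}

Note that $z_i=e$ for a down step. After grouping consecutive up steps, this is the definition of reducedness in \cite[Definition 1.4]{EK}. For Williamson's version see Remark \ref{rem:will}.

\begin{notation}
If $F$ starts where $E$ ends, then $EF$ is their concatenation. We write $E+s$ and $E-s$ for $E$ followed by the step which adds or removes $s$, and $E^-$ for $E$ without its last step.
\end{notation}

\subsection{The relations}

Three families of relations are easy to state. They are the \emph{quadratic}, \emph{up-up} and \emph{down-down} relations:
\begin{equation}\label{eq:easy}
\begin{gathered}
{[Is,I,Is]}\expr[Is],\\
[I,Is,Ist]\expr[I,It,Ist],\qquad [Ist,Is,I]\expr[Ist,It,I].
\end{gathered}
\end{equation}
The fourth family comes from \cite[Definition 5.10 and Proposition 5.14]{EK}.

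\begin{defn}\label{def:switch}
Let $M$ be finitary, and let $s,t\in M$ satisfy $s\neq w_Mtw_M$. Put $u_{-1}=w_Mtw_M$ and $u_0=s$, and for $k\geq 0$ put
\[
I_k=M\setminus u_k,\qquad L_k=M\setminus\{u_{k-1},u_k\},\qquad u_{k+1}=w_{I_k}u_{k-1}w_{I_k}.
\]
Inductively $u_{k-1}\in I_k$, so $u_{k+1}$ is an element of $M$ different from $u_k$. Let $\delta$ be the largest $k$ for which the zigzag
\[
Z_k=[I_0,L_1,I_1,\ldots,L_k,I_k]
\]
is reduced. We will see in Proposition \ref{prop:switch} that $\delta$ exists and that $u_\delta=t$. The \emph{switchback relation} for $(M,s,t)$ is
\begin{equation}\label{eq:switch}
[M\setminus s,\,M,\,M\setminus t]\expr Z_\delta .
\end{equation}
We call $M$ its \emph{summit}. The up-up, down-down and switchback relations together are the \emph{(singular) braid relations}.
\end{defn}

\begin{ex}\label{ex:A3}
Number the simple reflections of type $A_3$ as $1,2,3$, and omit set braces. The two switchback relations with summit $12$ are
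\[
[1,12,1]\expr[1,\mt,2,\mt,1],\qquad [2,12,2]\expr[2,\mt,1,\mt,2].
\]
One of the six with summit $123$ is $[12,123,12]\expr[12,1,13,1,12]$.
\end{ex}

\subsection{The presentation and its refinements}

A finitary set $M$ is the summit of $|M|(|M|-1)$ switchback relations. Call a set of switchback relations \emph{ample} if it contains both relations for each summit of size two, and at least one for each larger summit. In particular, the set of all switchback relations is ample.

\begin{thm}\label{thm:main}
The category $\SC$ is generated by the up and down steps, and \eqref{eq:easy} and \eqref{eq:switch} are defining relations. The same is true if one keeps only an ample set of switchback relations.
\end{thm}

The first sentence is the theorem of Elias and Ko \cite[\S5.8]{EK}. The second comes at no extra cost, and is sharp by Remark \ref{rem:sharp}. In type $E_8$ it keeps $275$ of the $3584$ switchback relations.

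Here is the idea. The relations \eqref{eq:easy} make each object $I$ a retract of $\mt$, cut out by an idempotent $\eps_I$. A switchback relation writes $\eps_M$ as a product of such idempotents for smaller subsets. For instance, Example \ref{ex:A3} gives
\[
\eps_{12}=\eps_1\eps_2\eps_1=\eps_2\eps_1\eps_2,\qquad \eps_{123}=\eps_{12}\,\eps_1\,\eps_{13}\,\eps_1\,\eps_{12}.
\]
So any expression can be traded for a word in the $\eps_s$, $s \in S$, and these satisfy the relations of $(W,*)$.

\begin{rem}
The closest precedent for this argument is due to Du, Jensen and Su \cite[Lemma 3.2, \S5, \S6]{DJS}. They use the same retraction to present Hecke endomorphism algebras, including the $0$-Hecke case, which is a linear version of $\SC$. Their relations are \eqref{eq:easy} together with ``extended braid relations'' based at $\mt$, which declare $\eps_M$ to be a word in the $\eps_s$. What we add is the observation that the switchback relations imply theirs, by induction on $|M|$, and a short proof of the switchback relations themselves. One-sided inverses are also the basis of East's method for presenting categories \cite{East}. Elias and Ko themselves note that $\SC$ is the Karoubi envelope of $(W,*)$, and that the ordinary braid relations follow from the singular ones \cite[\S2.2, \S1.1]{EK}.
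\end{rem}

On the way to the presentation, Elias and Ko prove two finer statements \cite[\S5.7, \S5.8]{EK}. Our proof of Theorem \ref{thm:main} bypasses them, so we prove them separately.

\begin{thm}\label{thm:mats}
Any two reduced expressions for a double coset are connected by braid relations.
\end{thm}

\begin{thm}\label{thm:reduce}
Any expression can be turned into a reduced one by braid relations and replacements of $[Is,I,Is]$ by $[Is]$.
\end{thm}

\begin{rem}
The proofs in \cite{EK} are the only earlier proofs of these three theorems that we know; later papers such as \cite{EKLP,Ko} quote the results. Those proofs rest on minimal double coset representatives, the theorems of Howlett and Kilmoyer, redundancy sets, forward paths and cores, and they obtain the switchback relation by rotating reduced expressions. None of this enters the proofs below.
\end{rem}

\subsection{Outline of paper}

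In \S\ref{sec:basics} we list the textbook facts that we use and unwind the definitions. In \S\ref{sec:pres} we verify the switchback relation and prove Theorem \ref{thm:main}; a reader interested only in the presentation can stop there. Theorems \ref{thm:mats} and \ref{thm:reduce} are proved in \S\ref{sec:rex}.

\section{Expressions and $*$-multiplication}\label{sec:basics}

\subsection{Standard facts}\label{ss:facts}

For $M\subset S$, let $W^M$ be the set of $y\in W$ with $\RD(y)\cap M=\mt$. We use the following facts and their left-right mirror images. See \cite[\S2.3, \S2.4]{BB} for the first two, and \cite{Tsa} for the third, which is a consequence of the ordinary Matsumoto theorem \cite{Mat}.

\begin{enumerate}
\item[(C1)] Multiplication $W^M\times W_M\to W$ is a bijection, and the lengths add in all these products.
\item[(C2)] If $M$ is finitary then $w_M^2=e$, conjugation by $w_M$ permutes $M$, and $\ell(zw_M)=\ell(w_M)-\ell(z)$ for $z\in W_M$. For any $M\subset S$, we have $M\subset\RD(x)$ if and only if $M$ is finitary and $x=y.w_M$ with $y\in W^M$. In that case $x$ is the unique longest element of $xW_M$.
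\item[(C3)] Reduced words identify the Coxeter monoid with the set $W$. Under this identification $x*s=x$ if $s\in\RD(x)$, and $x*s=xs$ otherwise.
\end{enumerate}

We also use the evident inclusion $\RD(y)\subset\RD(x.y)$. By (C3), the length of $x_1*\cdots*x_n$ is at most $\sum\ell(x_i)$. Equality holds exactly when the lengths add in $x_1\cdots x_n$, and then the two products agree.

The element $x*w_I$ lies in $xW_I$ and has $I$ among its right descents, so it is the longest element of $xW_I$. Hence $x\mapsto w_J*x*w_I$ is constant on each $(J,I)$-coset $p$, with value $\ma p$. It follows that $p\mapsto\ma p$ is a bijection
\begin{equation}\label{eq:bij}
W_J\backslash W/W_I\;\longrightarrow\;\{x\in W\mid J\subset\LD(x),\ I\subset\RD(x)\},
\end{equation}
and that $\ma{p*q}=\ma p*\ma q$.

\subsection{The value of an expression}

If $E=[I_0,\ldots,I_d]$ expresses $p$, we call $\ma p$ the \emph{value} of $E$ and denote it by $w(E)$. The value of the $i$-th step is $w_{I_{i-1}\cup I_i}=w_{I_{i-1}}*w_{I_i}=w_{I_{i-1}}*z_i$. Therefore
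\begin{equation}\label{eq:value}
w(E)=w_{I_0}*w_{I_1}*\cdots*w_{I_d}=w_{I_0}*z_1*\cdots*z_d .
\end{equation}
When $E$ is reduced, $w(E)$ is the ordinary product \eqref{eq:reduced}, and every initial segment of $E$ is reduced.

\begin{lem}\label{lem:concat}
Let $E$ be a reduced expression ending at $K$, and write $w(E)=y.w_K$. Let $F$ be a reduced expression starting at $K$. Then $EF$ is reduced if and only if the lengths add in $y\,w(F)$, and in that case $w(EF)=y.w(F)$. In particular, whenever they are defined, $E-s$ is reduced, and $E+s$ is reduced if and only if $s\notin\RD(y)$.
\end{lem}

\begin{proof}
Write $w(F)=w_K.z'_1.\cdots.z'_n$ as in \eqref{eq:reduced}. The product \eqref{eq:reduced} for $EF$ is $(y.w_K)\,z'_1\cdots z'_n$, which gives the first claim. A down step from $K$ has value $w_K$. An up step has value $w_{Ks}$, and the lengths add in $y\,w_{Ks}$ exactly when $y\in W^{Ks}$.
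\end{proof}

\begin{rem}\label{rem:will}
For completeness we recall why Williamson's definition of reducedness agrees with the one above (compare \cite[\S3.1]{EK}); this is not used later. Let $\mi p$ be the shortest element of a $(J,I)$-coset $p$, and put $K(p)=J\cap\mi p I\mi p\inv$. The standard factorization of a double coset \cite[Corollary 2.8]{BKPST} gives $\ma p\,w_I=(w_Jw_{K(p)}).\mi p$. Suppose that a reduced $E$ expresses $p$ and that $E+s$ expresses $q$. Williamson requires of this step that $\mi p=\mi q$ and $K(p)=K(q)$. By the mirror image of (C1), this says that $\ma p\,w_I=\ma q\,w_{Is}$. Equivalently $y=\ma p\,w_I$ is shortest in $yW_{Is}$, which is the condition in Lemma \ref{lem:concat}.
\end{rem}

\section{Relating expressions}\label{sec:pres}

\subsection{Switchback relations}

The relations \eqref{eq:easy} hold in $\SC$ by \eqref{eq:value}. For the switchback relation, we follow the zigzag until it stops being reduced, and check that this can only happen at $w_M$.

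\begin{prop}\label{prop:switch}
In Definition \ref{def:switch}, the integer $\delta$ exists and is at least $1$. Moreover,
\[
w(Z_\delta)=w_M,\qquad u_\delta=t,\qquad u_{\delta+1}=w_Msw_M .
\]
Thus the two sides of \eqref{eq:switch} are reduced expressions for the same double coset.
\end{prop}

\begin{proof}
Put $v_k=w_{L_k}w_{I_k}\neq e$. Conjugation by $w_{I_k}$ exchanges $L_k=I_k\setminus u_{k-1}$ and $L_{k+1}=I_k\setminus u_{k+1}$, so
\begin{equation}\label{eq:slide}
w_{L_k}.v_k=w_{I_k}=v_k.w_{L_{k+1}} .
\end{equation}
By definition, $Z_k$ is reduced when the lengths add in $w_{L_0}v_0v_1\cdots v_k$. This holds for $k=0$, and fails for large $k$ because $W_M$ is finite. So $\delta$ exists. Let $y=v_0\cdots v_\delta$ and $x=w(Z_\delta)$. By \eqref{eq:slide},
\begin{equation}\label{eq:twoways}
x=w_{L_0}.y=y.w_{L_{\delta+1}} .
\end{equation}
Since $Z_{\delta+1}=Z_\delta-u_{\delta+1}+u_\delta$ is not reduced, Lemma \ref{lem:concat} and the second factorization give $u_\delta\in\RD(y)$. The first factorization then gives $u_\delta\in\RD(x)$. But $\RD(x)$ also contains $I_\delta=M\setminus u_\delta$. Hence $x=w_M$, and in particular $\delta\geq1$.

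Now \eqref{eq:twoways} reads $w_Mw_{L_{\delta+1}}w_M=w_{L_0}$. So conjugation by $w_M$ takes $L_{\delta+1}$ to $L_0$, and $\{u_\delta,u_{\delta+1}\}$ to $\{u_{-1},u_0\}$. Suppose that it took $u_\delta$ to $u_0$. Then $w(Z_{\delta-1})=w_Mv_\delta\inv$ and $w_M$ would be two different elements of $w_MW_{I_\delta}=W_{I_0}w_M$, both having $I_0$ among their left descents. This contradicts (C2). Therefore $u_\delta=w_Mu_{-1}w_M=t$ and $u_{\delta+1}=w_Mu_0w_M$.
\end{proof}

\begin{rem}
Elements of the form $v_k$, and factorizations such as $w_{L_0}w_M=v_0\cdots v_\delta$, are familiar from the work of Deodhar \cite{Deo82} and of Brink and Howlett \cite{BH} on conjugate parabolic subgroups. They correspond to the atoms of \cite{Ko}.
\end{rem}

\subsection{Proof of the presentation theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an ample set of switchback relations. Let $\PC$ be the category of expressions modulo these relations and \eqref{eq:easy}. The relations hold in $\SC$, so there is a functor $\PC\to\SC$ which is the identity on objects. We must show that it is bijective on morphisms. All equalities of expressions in this proof take place in $\PC$.

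For finitary $I$, let $a_I=[\mt,\ldots,I]$ consist of up steps and let $b_I=[I,\ldots,\mt]$ consist of down steps. By the up-up and down-down relations, the order of the steps does not matter. Taking $b_I$ to be the reverse of $a_I$ and cancelling from the middle with the quadratic relation, we get
\begin{equation}\label{eq:retract}
b_Ia_I=[I].
\end{equation}
Put $\eps_I=a_Ib_I\in\End_\PC(\mt)$. An up step satisfies $a_I[I,I']=a_{I'}$, and a down step satisfies $[I,I']b_{I'}=b_I$. In both cases \eqref{eq:retract} gives $[I,I']=b_Ia_{I'}$. Hence, for any expression,
\begin{equation}\label{eq:eps}
a_{I_0}\,[I_0,\ldots,I_d]\,b_{I_d}=\eps_{I_0}\eps_{I_1}\cdots\eps_{I_d}.
\end{equation}
If we compose one of our switchback relations \eqref{eq:switch} with $a_{M\setminus s}$ on the left and $b_{M\setminus t}$ on the right, its left side becomes $a_Mb_M$, and we obtain
\begin{equation}\label{eq:lower}
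\eps_M=\eps_{I_0}\eps_{L_1}\eps_{I_1}\cdots\eps_{L_\delta}\eps_{I_\delta}.
\end{equation}

Suppose that $|M|=2$. Then each $L_k$ is empty, and the singletons $I_0,\ldots,I_\delta$ spell a reduced word for $w_M$. The two switchback relations give the two reduced words. So by \eqref{eq:lower} the elements $\eps_s$, $s\in S$, satisfy the braid relations of $W$. They are idempotent by \eqref{eq:retract}. Thus there is a homomorphism of monoids
\[
\psi\colon(W,*)\to\End_\PC(\mt),\qquad s\mapsto\eps_s .
\]

We claim that $\eps_M=\psi(w_M)$ for every finitary $M$. This is clear for $|M|\leq1$. Otherwise we have at least one equation \eqref{eq:lower}, and its right side involves only proper subsets of $M$. By induction and Proposition \ref{prop:switch},
\[
\eps_M=\psi(w_{I_0}*w_{L_1}*\cdots*w_{I_\delta})=\psi(w(Z_\delta))=\psi(w_M).
\]

Now let $E$ be any expression for a $(J,I)$-coset $p$. By the claim, \eqref{eq:eps} and \eqref{eq:value}, we have $a_JEb_I=\psi(\ma p)$. By \eqref{eq:retract},
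\[
E=b_J\,\psi(\ma p)\,a_I .
\]
The right side depends only on $p$, so the functor is faithful. It is also full, because for any $(J,I)$-coset $p$ the morphism $b_J\psi(\ma p)a_I$ has value $w_J*\ma p*w_I=\ma p$.
\end{proof}

\begin{rem}\label{rem:sharp}
Conversely, a set of switchback relations which presents $\SC$ together with \eqref{eq:easy} must be ample. Start from the zigzag $Z_\delta$ of a switchback relation with summit $M$. No relation changes the union of the terms of an expression, so we only ever meet subsets of $M$. To introduce $M$ itself as a term, we need some switchback relation with summit $M$.

Now suppose that $|M|=2$ and that the relation for $Z_\delta$ has been omitted. Until $M$ appears, the only applicable relation in \eqref{eq:easy} is the quadratic one, which just changes the multiplicities of the letters in the alternating word spelled by $Z_\delta$. This never produces the other reduced word for $w_M$ as a subword, so $M$ never appears.
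\end{rem}

\section{Relating reduced expressions}\label{sec:rex}

In this section $E\sim F$ means that $E$ and $F$ are connected by braid relations.

\subsection{Lengths and left descents}

For an expression $E=[J=I_0,\ldots,I_d=I]$ and a $(J,I)$-coset $p$, define the nonnegative integers
\[
\ell(E)=\sum_{i=1}^d\bigl|\ell(w_{I_i})-\ell(w_{I_{i-1}})\bigr|,\qquad \ell(p)=2\ell(\ma p)-\ell(w_J)-\ell(w_I).
\]
These are the lengths of \cite[\S3.4]{EK}. The lengths of the factors in \eqref{eq:reduced} sum to $\frac12\bigl(\ell(E)+\ell(w_J)+\ell(w_I)\bigr)$. So if $E$ expresses $p$, then \eqref{eq:value} gives $\ell(E)\geq\ell(p)$, with equality exactly when $E$ is reduced. Both sides of a braid relation are reduced, so braid relations preserve the length of an expression.

The next formula is our substitute for the structure theory of double cosets. It is a form of Deodhar's lemma \cite{Deo77}.

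\begin{lem}\label{lem:descent}
If $y\in W^M$ and $z\in W_M$, then
\[
\LD(yz)=\LD(y)\cup\bigl(S\cap y\LD(z)y\inv\bigr).
\]
\end{lem}

\begin{proof}
Let $r\in S$. If $ry\in W^M$, then (C1) shows that $r\notin yMy\inv$, and that $r\in\LD(yz)$ if and only if $r\in\LD(y)$.

Otherwise, choose $s\in M\cap\RD(ry)$. Since $s\notin\RD(y)$, we cannot have $y=r.(ry)$, so $r\notin\LD(y)$. By the exchange property \cite[\S1.5]{BB}, we obtain $rys$ by deleting one letter from $r$ followed by a reduced word for $y$. That letter is $r$, again because $s\notin\RD(y)$. Thus $ry=ys$ and $ryz=y.(sz)$. So $r\in\LD(yz)$ if and only if $s=y\inv ry$ lies in $\LD(z)$.
\end{proof}

\subsection{How a reduced expression can end}

The existence of reduced expressions is due to Williamson \cite[Proposition 1.3.4]{Will}. The two alternatives below are one-step versions of the low road and the high road of \cite[\S4.8, \S4.9]{EK}.

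\begin{prop}\label{prop:exist}
Every $(J,I)$-coset $p$ has a reduced expression. Moreover, if $\ma p=y.w_I$, then at least one of the following holds.
\begin{enumerate}
\item Some reduced expression for $p$ ends with an up step.
\item For each $t\in\RD(y)$, some reduced expression for $p$ ends with $-t$.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on $\ell(p)$, using \eqref{eq:bij} and Lemma \ref{lem:concat}. Suppose first that $J\subset\LD(yw_{I\setminus s})$ for some $s\in I$. Then $y.w_{I\setminus s}$ is the longest element of a $(J,I\setminus s)$-coset of smaller length. If $F$ is a reduced expression for that coset, then $F+s$ is one for $p$.

Otherwise, for each $s\in I$, some element of $J$ lies in $\LD(yw_I)$ but not in $\LD(yw_{I\setminus s})$. By Lemma \ref{lem:descent} that element is $ysy\inv$. So $K=yIy\inv$ is a subset of $J$, and conjugation by $y$ is an isomorphism of Coxeter systems $(W_I,I)\to(W_K,K)$. Therefore $\ma p=y.w_I=w_K.y$, and $\RD(y)\subset\RD(\ma p)$. For each $t\in\RD(y)$ it follows that $\ma p$ is the longest element of a $(J,It)$-coset, which has smaller length. If $F$ is a reduced expression for that coset, then $F-t$ is one for $p$. Finally, if $\RD(y)$ is empty, then $y=e$ and $I=K\subset J\subset\LD(w_I)=I$. In this case $[I]$ expresses $p$.
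\end{proof}

Next we check that two different last steps are the two ends of a braid relation.

\begin{lem}\label{lem:polygon}
Let $[I',I]$ and $[I'',I]$ be different steps, with $M=I\cup I'\cup I''$ finitary. Then they are the last steps of the two sides $A$ and $B$ of a braid relation with value $w_M$. If $K \subset M$ is the first term of $A$ and $B$, then
\begin{equation}\label{eq:meet}
\LD(w(A^-))\cap\LD(w(B^-))=K.
\end{equation}
\end{lem}

\begin{proof}
If both steps go down, use the down-down relation, where $K=M$ and $w(A^-)=w(B^-)=w_M$. If both go up, use the up-up relation, where $K=I'\cap I''$, $w(A^-)=w_{I'}$ and $w(B^-)=w_{I''}$.

In the remaining case we may assume that $I'=It=M$ and $I''=I\setminus r$. Put $s=w_Mw_Irw_Iw_M$. Then $w_Msw_M$ lies in $I$ and so differs from $t$. Use the switchback relation for $(M,s,t)$, so that $K=M\setminus s$ and $B=Z_\delta$. By Proposition \ref{prop:switch} we have $I_\delta=I$ and $u_{\delta-1}=w_Iu_{\delta+1}w_I=r$. Thus $B$ ends with $[I'',I]$. Now $w(A^-)=w_M$, whereas $w(B^-)$ is an element of $W_M$ other than $w_M$ whose left descent set contains $M\setminus s$. That descent set must therefore equal $M\setminus s$.
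\end{proof}

\subsection{Matsumoto's theorem}

As in \cite[\S5.7]{EK}, we imitate the classical induction. Lemmas \ref{lem:descent} and \ref{lem:polygon} let us treat the three kinds of braid relation at once.

\begin{proof}[Proof of Theorem \ref{thm:mats}]
Let $E$ and $F$ be reduced expressions for a $(J,I)$-coset $p$. We induct on $\ell(p)$. If $\ell(p)=0$ then $E=F=[J]$. Otherwise both have a last step. If these last steps agree, then cancelling the last factor of \eqref{eq:reduced} gives $w(E^-)=w(F^-)$. So $E^-\sim F^-$ by induction, and $E\sim F$.

Suppose that the last steps $[I',I]$ and $[I'',I]$ differ. By \eqref{eq:value}, the last two terms of an expression are contained in the right descent set of its value. So $M=I\cup I'\cup I''$ is contained in $\RD(\ma p)$. Thus $M$ is finitary, and $\ma p=y.w_M$ with $y\in W^M$.

Take $A$, $B$ and $K$ from Lemma \ref{lem:polygon}. Then $w(E)=y\,w(A)$, and cancelling the common last factor gives $w(E^-)=y\,w(A^-)$. In the same way $w(F^-)=y\,w(B^-)$. Since $E^-$ and $F^-$ start at $J$, Lemma \ref{lem:descent} and \eqref{eq:meet} give
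\[
J\subset\LD(y\,w(A^-))\cap\LD(y\,w(B^-))=\LD(y\,w_K).
\]
So $y.w_K$ is the longest element of a $(J,K)$-coset. By Proposition \ref{prop:exist} this coset has a reduced expression $P$. By Lemma \ref{lem:concat}, both $PA$ and $PB$ are reduced expressions for $p$. They have the same last steps as $E$ and $F$ respectively, so the first paragraph yields
\[
E\sim PA\sim PB\sim F.\qedhere
\]
\end{proof}

\subsection{Reducing an expression}

The two moves in this last proof, cancelling a step or moving it leftwards, are those of \cite[\S5.8]{EK}.

\begin{proof}[Proof of Theorem \ref{thm:reduce}]
Braid relations preserve length, and replacing $[Is,I,Is]$ by $[Is]$ lowers it. So it is enough to show that braid relations can create a segment $[Is,I,Is]$ in any non-reduced expression. Passing to the shortest non-reduced initial segment, we may assume that the expression is $E+t$ with $E$ reduced. Let $E$ end at $I$, and write $w(E)=y.w_I$. By Lemma \ref{lem:concat} we have $t\in\RD(y)$.

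We induct on $|I|$. By Proposition \ref{prop:exist} and Theorem \ref{thm:mats}, $E$ is connected by braid relations to a reduced expression of the form $F-t$ or $F+s$. In the first case $E+t\sim F-t+t$, as required. In the second case the up-up relation gives
\[
E+t\sim F+s+t\sim F+t+s.
\]
Here $F$ ends at $I\setminus s$ and has value $y.w_{I\setminus s}$. Since $t\in\RD(y)$, the expression $F+t$ is not reduced, and the inductive hypothesis applies to it.
\end{proof}

\end{document}
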